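# The very strict CD condition: first-order stability, arbitrary norms, and failure of general stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnabosco proved that $\mathbb R^n$ with a crystalline norm is a very strict $\mathsf{CD}(0,\infty)$ space, using a stability theorem that assumes a consistent selection of optimal plans. We prove a stability theorem, for all $K$ and $N$, that derives such a selection from pointwise conditions on the distances. It follows that $\mathbb R^n$ with any norm is very strict $\mathsf{CD}(0,n)$. The theorem also applies to all separable Banach spaces with log-concave probability measures, to non-smooth Berwald spaces, and to all Hilbert geometries. Finally, we answer a question of Schultz by showing that the very strict condition is not stable under measured Gromov–Hausdorff convergence.

## 1. Introduction

### 1.1 Definitions

A *metric measure space* $(X,d,m)$ is here a complete, separable, geodesic metric space with a Borel measure that has full support and is finite on bounded sets. Throughout, $K\in\mathbb R$ and $N\in(1,\infty]$.

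Let $\mathrm{Geo}$ be the space of constant-speed minimizing geodesics $\gamma:[0,1]\to X$. Put $e_t(\gamma)=\gamma_t$ and $\ell(\gamma)=d(\gamma_0,\gamma_1)$. Let $R_{r,s}\gamma$ be $\gamma|_{[r,s]}$, affinely reparametrized on $[0,1]$.

For $\mu_0,\mu_1\in\mathcal P_2(X)$, let $\mathrm{Opt}(\mu_0,\mu_1)$ be the set of $d^2$-optimal couplings. Let $\mathrm{OptGeo}(\mu_0,\mu_1)$ be the set of plans $\eta\in\mathcal P(\mathrm{Geo})$ whose *endpoint coupling* $(e_0,e_1)_\#\eta$ lies in $\mathrm{Opt}(\mu_0,\mu_1)$. Write $\mu_t=(e_t)_\#\eta$, and let $\rho_t$ be the density of its absolutely continuous part. A plan is *regular* if $\mu_t\ll m$ for all $t\in[0,1]$. A probability measure is *tame* if it has bounded support and a bounded density with respect to $m$.

For $N<\infty$, put $U_N(\mu_t)=\int\rho_t^{1-1/N}dm$ and
$$\tau^{(t)}_{K,N}(\theta)=t^{1/N}\big(\mathfrak s(t\theta)/\mathfrak s(\theta)\big)^{1-1/N},\qquad \mathfrak s''+\tfrac{K}{N-1}\mathfrak s=0,\quad \mathfrak s(0)=0,\quad \mathfrak s'(0)=1 .$$
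The value is $t$ at $\theta=0$, and $+\infty$ if $K\theta^2\ge (N-1)\pi^2$. For $N=\infty$ we use the relative entropy $\mathrm{Ent}$.

A plan $\eta$ *satisfies* (CD) if, for all $t\in(0,1)$,
$$U_N(\mu_t)\ge\int\Big[\tau^{(1-t)}_{K,N}(\ell)\,\rho_0(\gamma_0)^{-1/N}+\tau^{(t)}_{K,N}(\ell)\,\rho_1(\gamma_1)^{-1/N}\Big]d\eta\qquad(N<\infty),$$
$$\mathrm{Ent}(\mu_t)\le(1-t)\mathrm{Ent}(\mu_0)+t\,\mathrm{Ent}(\mu_1)-\tfrac K2t(1-t)\int\ell^2d\eta\qquad(N=\infty).$$
The second inequality is required whenever its terms are well defined. Under the usual growth condition $\int e^{-cd^2(o,\cdot)}dm<\infty$, they always are.

The space is $\mathsf{CD}(K,N)$ if any two tame measures are joined by an optimal plan satisfying (CD). It is *very strict* $\mathsf{CD}(K,N)$ if any two absolutely continuous $\mu_0,\mu_1\in\mathcal P_2(X)$ are joined by a regular optimal plan $\eta$ such that (CD) holds for all the plans
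$$(R_{r,s})_\#(f\eta),\qquad 0\le r<s\le1,\quad f\ge0\text{ bounded and Borel},\quad \textstyle\int f\,d\eta=1. \tag{1}$$
This notion is due to Schultz [S1, S2]. In [S2] it is required only for bounded supports.

We will prove the following pointwise inequality (PW), which gives (CD) by integration: for every $t\in(0,1)$ and $\eta$-a.e. $\gamma$,
$$\rho_t(\gamma_t)^{-1/N}\ge\tau^{(1-t)}_{K,N}(\ell)\,\rho_0(\gamma_0)^{-1/N}+\tau^{(t)}_{K,N}(\ell)\,\rho_1(\gamma_1)^{-1/N}\qquad(N<\infty),$$
$$\log\rho_t(\gamma_t)\le(1-t)\log\rho_0(\gamma_0)+t\log\rho_1(\gamma_1)-\tfrac K2t(1-t)\ell^2\qquad(N=\infty).$$

### 1.2 Previous results

**Conditional stability.** Magnabosco [M1] proved that a limit $(X,d,m)$ of spaces $(X,d_k,m)$ is very strict $\mathsf{CD}(K,\infty)$, provided that one is given:

- Lipschitz consistent geodesic flows;
- a consistent selection of optimal plans for $d$;
- $d_k$-optimal plans that converge to the selected ones and have $K$-convex entropy along the flows.

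**Norms.** Every $n$-dimensional normed space with Lebesgue measure is $\mathsf{CD}(0,n)$ (Cordero-Erausquin, Sturm and Villani, see [V, p. 908]). For crystalline norms, [M1] proves that a secondary variational problem has a unique solution, and deduces very strict $\mathsf{CD}(0,\infty)$.

Liu, Magnabosco and Xia [LMX] extended this uniqueness to "cylinder-like" norms, also for other exponents. Their class includes all planar norms but not, for example, $\sqrt{x^2+y^2}+|z|$. Existence of some optimal map for general convex costs on $\mathbb R^n$ is treated in [BB], and we do not claim it as new.

**Other branching spaces.** Ohta [O2] proved the ordinary CD condition for Hilbert geometries. Nolot [No] proved $1$-convexity of the entropy along some geodesics in Wiener space with the supremum norm. In Banach spaces, optimal maps are known to exist for strictly convex norms and Gaussian-regular initial measures; see [P, Theorem 5.10].

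**General stability.** Schultz [S1, Question 1] asked whether the strict and the very strict conditions are stable. Magnabosco [M2, M3] gave a negative answer for the strict condition, which involves no restriction in time. In [M1] he suggested that the very strict condition is also unstable. To my knowledge this had not been proved.

### 1.3 New results

For $c:X\times X\to\mathbb R$ and $t\in(0,1)$, set
$$\Delta_tc(x,z,y)=\frac{c(x,z)}{t}+\frac{c(z,y)}{1-t}-c(x,y).$$
For any metric, $\Delta_td^2\ge0$. Equality holds exactly when $d(x,z)=t\,d(x,y)$ and $d(z,y)=(1-t)d(x,y)$.

**Theorem A.** *Let $(X,d,m)$ and $(X,d_k,m)$ be metric measure spaces. Let $\varepsilon_k\downarrow0$ and $a_k=(d_k^2-d^2)/\varepsilon_k$. Assume the following.*

- **(H1)** *$(X,d_k,m)$ is $\mathsf{CD}(K_k,N)$, and $K_k\to K$.*
- **(H2)** *$|a_k|\le Cd^2$, $a_k\to a$ pointwise, and $\liminf_k a_k(x_k,y_k)\ge a(x,y)$ whenever $(x_k,y_k)\to(x,y)$.*
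- **(H3)** *For every $x$ and $t$, the sets*
$$Z_t(x,y)=\{z:\ \Delta_td^2(x,z,y)=\Delta_ta(x,z,y)=0\}$$
*are pairwise disjoint as $y$ varies.*
- **(H4)** *For each compact $Q\subset X$, the $d_k$-geodesics with endpoints in $Q$, taken over all $k$, form a relatively compact subset of $C([0,1],X)$.*

*Then $(X,d,m)$ is very strict $\mathsf{CD}(K,N)$. More precisely, let $\mu_0,\mu_1\in\mathcal P_2(X)$ with $\mu_0\ll m$.*

1. *If $N<\infty$ or $\mu_1\ll m$, the secondary problem*
$$\min\Big\{\int a\,d\pi:\ \pi\in\mathrm{Opt}(\mu_0,\mu_1)\Big\}\tag{S}$$
*has a unique solution, and this solution is induced by a map.*
2. *If $\mu_1\ll m$, this solution is the endpoint coupling of a regular plan $\eta$ for which all the plans (1) satisfy* (PW).

We discard finitely many $k$ so that $C\varepsilon_k\le\frac12$. Then (H4) is automatic when $X$ is proper, by Arzelà–Ascoli. The two convergence conditions in (H2) hold if $a_k\to a$ locally uniformly.

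The hypotheses are not formally comparable with those of [M1]. We require a first-order expansion of $d_k^2$, as holds in the application given there. In exchange, we assume no geodesic flow, no plan selection and no convergence of plans.

**Theorem B.** *Theorem A applies to the following spaces.*

**(a)** *For every norm, $(\mathbb R^n,\|\cdot\|,\mathcal L^n)$ is very strict $\mathsf{CD}(0,N)$ for all $N\in[n,\infty]$ with $N>1$. One may take $a(x,y)=|x-y|^2$.*

**(b)** *Let $m$ be a log-concave Borel probability measure on a separable Banach space $E$. Then $(\operatorname{supp}m,\|\cdot\|,m)$ is very strict $\mathsf{CD}(0,\infty)$. If $m$ is Gaussian and $\sigma^2=\sup_{\|\lambda\|_{E^*}\le1}\mathrm{Var}_m(\lambda)>0$, it is very strict $\mathsf{CD}(\sigma^{-2},\infty)$.*

**(c)** *Let $(M^n,g)$, $n\ge2$, be a complete connected Riemannian manifold, and let $m=e^{-V}\mathrm{vol}_g$ with $V$ smooth. Let $F$ be any field of norms invariant under parallel transport, and let $d$ be its length distance. Let $N\in[n,\infty]$, with $V$ constant if $N=n$. If*
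$$\Big(\mathrm{Ric}_g+\mathrm{Hess}\,V-\frac{dV\otimes dV}{N-n}\Big)(v,v)\ge KF(v)^2\quad\text{for all }v,$$
*then $(M,d,m)$ is very strict $\mathsf{CD}(K,N)$.*

**(d)** *Every bounded open convex set $\Omega\subset\mathbb R^n$, $n\ge2$, with its Hilbert distance and Lebesgue measure, is very strict $\mathsf{CD}(K,N)$ for $N\in(n,\infty]$ and $K=-(n-1)-\frac{(n+1)^2}{N-n}$.*

Part (a) removes the crystalline assumption from the result of [M1] and improves the dimension parameter from $\infty$ to the optimal value $n$. By (b), Wiener space with the supremum norm is very strict $\mathsf{CD}(1,\infty)$, and it has quadratic optimal maps between absolutely continuous measures in $\mathcal P_2$. Part (c) includes flat tori with any norm and unitary groups with the operator norm.

**Theorem C.** *Let $2<N<\infty$, let $D\subset\mathbb R^2$ be the closed unit disc, and let $m=e^{-(N-2)|p|^2/4}\mathcal L^2|_D$. There are smooth, strongly convex, reversible Finsler metrics on $D$, with distances $d_k$, such that:*

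1. *each $(D,d_k,m)$ is non-branching and very strict $\mathsf{CD}(0,N')$ for every $N'\in[N,\infty]$;*
2. *these spaces converge in the measured Gromov–Hausdorff sense to a compact space that is not very strict $\mathsf{CD}(K,N')$ for any $K\in\mathbb R$ and $N'\in(1,\infty]$.*

The limit has a one-dimensional part and a two-dimensional part, both of positive measure. So constancy of dimension, which holds for RCD spaces [BS], already fails for limits of smooth Finsler discs with nonnegative weighted Ricci curvature.

**Sources of the methods.** Selecting plans by perturbing the cost comes from [AKP] and [M1]; see also [R]. The mixing argument in Lemma 3 is adapted from Rajala–Sturm [RS]. The overlap argument in Lemma 5 is adapted from Gigli [G] and Cavalletti–Huesmann [CH]. The passage to pointwise inequalities follows [St, S2]. The shape of the limit in Theorem C, and the reason it lacks optimal maps, are as in [KR, M2, M3].

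The main change from [M1] is the order of the argument. There, uniqueness for (S) is proved first, from the geometry of the norm. Here it is deduced from the curvature bound.

## 2. Proof of Theorem A

### 2.1 Passing to the limit in (CD)

For $N<\infty$, let (CD₀) denote (CD) with the term containing $\rho_1$ deleted.

**Lemma 1.** *Let $B$ be a closed bounded set in a metric measure space $(X,d,m)$. Let $d_j$ be continuous metrics on $B$ converging uniformly to $d$, and let $K_j\to K$. Let $\eta_j\to\eta$ weakly in $\mathcal P(C([0,1],B))$.*

*Suppose that the $\eta_j$ have the same tame endpoint marginals $\mu_0,\mu_1$ and satisfy* (CD) *with $d_j,K_j$. Then $\eta$ satisfies* (CD) *with $d,K$. For $N<\infty$ the same holds for* (CD₀), *with no assumption on the final marginals.*

*Proof.* Since $m(B)<\infty$, the functional $\mathrm{Ent}$ is weakly lower semicontinuous and $U_N$ is weakly upper semicontinuous on $\mathcal P(B)$ [St]. This settles the case $N=\infty$.

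Let $N<\infty$. The map $(K,\theta)\mapsto\tau^{(t)}_{K,N}(\theta)$ is continuous with values in $[0,\infty]$. So for each $M<\infty$, the functions $\min\{M,\tau^{(t)}_{K_j,N}(d_j(\gamma_0,\gamma_1))\}$ converge uniformly to $\min\{M,\tau^{(t)}_{K,N}(\ell)\}$.

The function $\rho_i^{-1/N}$ lies in $L^1(\mu_i)$, so it can be approximated there by bounded continuous functions. Since $\mu_i$ does not depend on $j$, the truncated right-hand sides converge. Now let $M\to\infty$. ∎

### 2.2 The secondary action

Assume (H1)–(H4) for the rest of Section 2. The function $a$ is symmetric and $|a|\le Cd^2$. It is also lower semicontinuous. Indeed, given $(x_j,y_j)\to(x,y)$, choose increasing $k_j$ with $|a_{k_j}-a|(x_j,y_j)<1/j$, and apply (H2).

From $0\le\Delta_td_k^2=\Delta_td^2+\varepsilon_k\Delta_ta_k$ we obtain
$$\Delta_td^2(x,z,y)=0\ \Longrightarrow\ \Delta_ta(x,z,y)\ge0. \tag{2}$$

For a partition $\mathcal T=\{0=t_0<\dots<t_j=1\}$ and a function $c$ on $X\times X$, put
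$$c_{\mathcal T}(\gamma)=\sum_i\frac{c(\gamma_{t_{i-1}},\gamma_{t_i})}{t_i-t_{i-1}}.$$
For $\gamma\in\mathrm{Geo}$, (2) shows that $a_{\mathcal T}(\gamma)$ is nondecreasing under refinement of $\mathcal T$. Define
$$\mathcal A(\gamma)=\sup_{\mathcal T}a_{\mathcal T}(\gamma),\qquad \mathcal G=\{\gamma\in\mathrm{Geo}:\mathcal A(\gamma)=a(\gamma_0,\gamma_1)\}.$$

Since $a$ is lower semicontinuous, $\mathcal A$ is the increasing limit of $a_{\mathcal T}$ along the dyadic partitions. Thus $\mathcal A$ and $\mathcal G$ are Borel. We have $|\mathcal A|\le C\ell^2$, $\mathcal A(\gamma)\ge a(\gamma_0,\gamma_1)$, and
$$\mathcal A(\gamma)=\frac{\mathcal A(R_{0,t}\gamma)}{t}+\frac{\mathcal A(R_{t,1}\gamma)}{1-t}.\tag{3}$$

If $\gamma\in\mathcal G$, all the numbers $a_{\mathcal T}(\gamma)$ are equal. Inserting $t$ into the partition $\{0,s,1\}$ then gives $\gamma_t\in Z_{t/s}(\gamma_0,\gamma_s)$ for $0<t<s\le1$. By (H3) and time reversal, for every $t\in(0,1)$,
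$$\text{two curves in }\mathcal G\text{ that agree on }[0,t]\text{ or on }[t,1]\text{ are equal.}\tag{4}$$

Call $\eta\in\mathrm{OptGeo}(\mu_0,\mu_1)$ **selected** if it minimizes $\int\mathcal A\,d\eta$ over $\mathrm{OptGeo}(\mu_0,\mu_1)$. The selected plans with given endpoint marginals form a convex set. The time reversal of a selected plan is selected.

**Lemma 2.** *Let $\mu_0,\mu_1\in\mathcal P_2(X)$.*

1. *Any sequence $\eta_k$ of $d_k$-optimal geodesic plans from $\mu_0$ to $\mu_1$ has a subsequence converging weakly to a selected plan.*
2. *A plan in $\mathrm{OptGeo}(\mu_0,\mu_1)$ is selected if and only if it is concentrated on $\mathcal G$ and its endpoint coupling solves* (S).
3. *Every solution of* (S) *is the endpoint coupling of a selected plan.*

*Proof.* Let $W$ and $W_k$ be the Wasserstein distances between $\mu_0$ and $\mu_1$ for $d$ and $d_k$. By (H2), $W_k\to W$. By (H4), the sequence $\eta_k$ is tight. Pass to a subsequence with limit $\eta$.

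For every $\mathcal T$ we have $(d^2)_{\mathcal T}\ge\ell^2$ and $\int(d_k^2)_{\mathcal T}\,d\eta_k=W_k^2$. Hence
$$W^2\le\int\ell^2d\eta\le\int(d^2)_{\mathcal T}\,d\eta\le\liminf_k\frac{W_k^2}{1-C\varepsilon_k}=W^2 .$$
Equality for all dyadic $\mathcal T$ shows that $\eta\in\mathrm{OptGeo}(\mu_0,\mu_1)$.

For any $\pi\in\mathrm{Opt}(\mu_0,\mu_1)$,
$$W^2+\varepsilon_k\int(a_k)_{\mathcal T}\,d\eta_k\ \le\ \int(d_k^2)_{\mathcal T}\,d\eta_k\ =\ W_k^2\ \le\ \int d_k^2\,d\pi\ =\ W^2+\varepsilon_k\int a_k\,d\pi .$$
Thus $\int(a_k)_{\mathcal T}\,d\eta_k\le\int a_k\,d\pi$. The right side tends to $\int a\,d\pi$ by dominated convergence.

On $d_k$-geodesics we have $(a_k)_{\mathcal T}\ge-3C\ell^2$. Moreover, $\ell^2$ is uniformly integrable with respect to the $\eta_k$, because the endpoint marginals are fixed. Skorokhod representation, (H2) and Fatou's lemma therefore give $\int a_{\mathcal T}\,d\eta\le\int a\,d\pi$. By monotone convergence, $\int\mathcal A\,d\eta\le\alpha$, where $\alpha$ is the infimum in (S).

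On the other hand, every $\eta'\in\mathrm{OptGeo}(\mu_0,\mu_1)$ satisfies
$$\int\mathcal A\,d\eta'\ge\int a(\gamma_0,\gamma_1)\,d\eta'\ge\alpha.$$
This proves 1 and 2.

Applying 1 and 2 to Dirac masses shows that $(e_0,e_1):\mathcal G\to X\times X$ is onto. By von Neumann's selection theorem it has a universally measurable right inverse. Pushing a solution of (S) forward by this inverse gives a selected plan, by 2. ∎

### 2.3 Selected plans do not cross

**Lemma 3.** *Let $\eta$ be selected.*

1. *Suppose $\eta=\sum_i\lambda_i\eta^i$ is a finite or countable convex combination with $\lambda_i>0$. Then each $\eta^i$ is selected. If each $\eta^i$ is replaced by a selected plan with the same endpoint marginals, the sum remains selected.*
2. *All the plans (1) are selected.*
3. *For each $t\in(0,1)$ there is a Borel map $T_t:X\to\mathrm{Geo}$ such that $\gamma=T_t(\gamma_t)$ for $\eta$-a.e. $\gamma$.*

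*Proof.* Replacing the $\eta^i$ by plans with the same endpoint marginals preserves the endpoint marginals of the sum. Both $\int\ell^2d\eta$ and $\int\mathcal A\,d\eta$ are linear in $\eta$. Comparing first the former and then the latter proves 1. In particular, $f\eta$ is selected for every bounded probability density $f$.

Fix $t\in(0,1)$. Take any $\zeta^-\in\mathrm{OptGeo}(\mu_0,\mu_t)$ and $\zeta^+\in\mathrm{OptGeo}(\mu_t,\mu_1)$. Couple them conditionally independently given their common point. Concatenate the two curves at time $t$, and call the resulting law $\zeta$. Then
$$\int\ell^2d\zeta\le\frac{W_2^2(\mu_0,\mu_t)}{t}+\frac{W_2^2(\mu_t,\mu_1)}{1-t}=W_2^2(\mu_0,\mu_1).$$
Equality must hold. So $\Delta_td^2(\gamma_0,\gamma_t,\gamma_1)=0$ for $\zeta$-a.e. $\gamma$, and $\zeta\in\mathrm{OptGeo}(\mu_0,\mu_1)$. By (3),
$$\int\mathcal A\,d\zeta=\frac1t\int\mathcal A\,d\zeta^-+\frac1{1-t}\int\mathcal A\,d\zeta^+ .$$
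The same identity holds for $\eta$ and its restrictions $\eta^-=(R_{0,t})_\#\eta$ and $\eta^+=(R_{t,1})_\#\eta$. Minimality of $\eta$ implies that $\eta^\pm$ are selected. Restricting twice proves 2.

Now take $\zeta^\pm=\eta^\pm$. Then $\zeta$ is selected, so it is concentrated on $\mathcal G$. Let $\gamma,\gamma'$ be samples of $\eta$ with $\gamma_t=\gamma'_t$, conditionally independent given this point. The curve that follows $\gamma$ until time $t$ and $\gamma'$ afterwards has law $\zeta$.

Almost surely all three curves lie in $\mathcal G$, so they coincide by (4). Hence the conditional measures of $\eta$ given $\gamma_t$ are Dirac masses. This proves 3. ∎

### 2.4 The curvature bound gives uniqueness

**Lemma 4.** *Let $\mu_0$ be tame. If $\mu_1$ is tame, some selected plan from $\mu_0$ to $\mu_1$ satisfies* (CD). *If $N<\infty$ and $\mu_1$ only has bounded support, some selected plan satisfies* (CD₀).

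*Proof.* All $d_k$-geodesics between two given bounded sets lie in one bounded set. So the first claim follows from (H1) and Lemmas 1 and 2.

For the second claim, approximate $\mu_1$ weakly by tame measures with uniformly bounded supports. This is possible because $m$ has full support. For fixed $k$, the plans given by (H1) are tight by (H4). Any limit is a $d_k$-optimal plan from $\mu_0$ to $\mu_1$, and it satisfies (CD₀) by Lemma 1. Now let $k\to\infty$ and use Lemmas 1 and 2. ∎

**Lemma 5.** *Let $\eta$ be selected, with $\mu_0\ll m$. If $N=\infty$, assume also that $\mu_1\ll m$. Then the endpoint coupling $\pi$ of $\eta$ is induced by a map.*

*Proof.* Suppose not, and disintegrate $\pi=\int\delta_x\otimes\pi_x\,d\mu_0(x)$. By separability, there are disjoint bounded Borel sets $B_1,B_2$ such that the functions $h_i(x)=\pi_x(B_i)$ are both positive on a set of positive $\mu_0$-measure. If $N=\infty$, we may also assume that $\rho_1$ is bounded on $B_1\cup B_2$.

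Choose $c>0$ and a compact set $A$ with $m(A)>0$ such that $\rho_0h_i\ge c$ on $A$ for $i=1,2$. Define
$$\eta^i=\frac{\mathbf 1_A(\gamma_0)\,\mathbf 1_{B_i}(\gamma_1)}{m(A)\,\rho_0(\gamma_0)\,h_i(\gamma_0)}\;\eta .$$
Both plans start from $m|_A/m(A)$. The final marginal of $\eta^i$ is concentrated on $B_i$, and it is tame if $N=\infty$. By Lemma 3, $\frac12(\eta^1+\eta^2)$ is selected.

Let $\zeta^i$ be the plan given by Lemma 4 for the endpoint marginals of $\eta^i$. By Lemma 3, $\zeta=\frac12(\zeta^1+\zeta^2)$ is selected. Let $T_t$ be the maps of Lemma 3 for $\zeta$.

Put $L=\operatorname{diam}(A\cup B_1\cup B_2)$, and let $A_t$ be the closed $tL$-neighbourhood of $A$. For $t\in(0,1)$, the measures $\nu^i_t=(e_t)_\#\zeta^i$ are concentrated on the disjoint sets
$$S^i_t=\{z\in A_t:\ e_1(T_t(z))\in B_i\}.$$

If $N=\infty$, Jensen's inequality and (CD) give
$$-\log m(S^i_t)\le\mathrm{Ent}(\nu^i_t)\le-(1-t)\log m(A)+O(t).$$
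If $N<\infty$, Hölder's inequality and (CD₀) give
$$m(S^i_t)^{1/N}\ge U_N(\nu^i_t)\ge m(A)^{1/N}\inf_{0\le\theta\le L}\tau^{(1-t)}_{K,N}(\theta).$$
In both cases $\liminf_{t\to0}m(S^i_t)\ge m(A)$. Therefore
$$2m(A)\le\lim_{t\to0}m(A_t)=m(A),$$
a contradiction. ∎

### 2.5 Conclusion of the proof

**Part 1.** By Lemmas 2 and 5, problem (S) has solutions, and all of them are induced by maps. The average of two solutions is a solution, so the solution is unique.

**Uniqueness of the geodesic plan.** Let $\eta$ be selected with $\mu_0\ll m$. Suppose that $N<\infty$ or that $\eta$ is regular. Apply Lemma 5 to $(R_{0,s})_\#\eta$ for all rational $s\in(0,1]$. It follows that $\gamma$ is $\eta$-a.e. a Borel function of $\gamma_0$. Averaging two plans gives the following.

> **(U)** If $N<\infty$ and $\mu_0\ll m$, there is exactly one selected plan from $\mu_0$ to $\mu_1$. If $N=\infty$, there is at most one regular selected plan.

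By time reversal and Lemma 3, a regular selected plan satisfies
$$\text{for each }t\in[0,1],\ \gamma\text{ is }\eta\text{-a.e. a Borel function of }\gamma_t. \tag{5}$$

**Existence of a regular selected plan.** Let $\mu_0,\mu_1\ll m$, and let $\eta$ be selected. For a Borel set $\Gamma$ with $\eta(\Gamma)>0$, write $\eta_\Gamma=\eta|_\Gamma/\eta(\Gamma)$. Fix $o\in X$ and set
$$\Gamma_j=\{\gamma:\ d(o,\gamma_i)\le j\text{ and }\rho_i(\gamma_i)\le j\text{ for }i=0,1\}.$$
These sets increase to a set of full measure. If $\Gamma\subset\Gamma_j$, then $\eta_\Gamma$ is selected and has tame endpoint marginals.

Suppose $N<\infty$. By (U) and Lemma 4, each such $\eta_\Gamma$ satisfies (CD). If $\mu_t$ charged an $m$-null set $Z$, then $\Gamma=\Gamma_j\cap e_t^{-1}(Z)$ would have positive measure for large $j$. For $\eta_\Gamma$, the left side of (CD) would be zero and the right side positive. Hence $\eta$ is regular.

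Suppose $N=\infty$. Decompose $\eta$ along the sets $\Gamma_1$ and $\Gamma_{j+1}\setminus\Gamma_j$. Replace each normalized nonzero piece by a plan from Lemma 4. These plans have finite entropy at all times. So the new sum is regular, and it is selected by Lemma 3.

**The pointwise inequality.** Let $\eta$ be any regular selected plan, and let $\Gamma\subset\Gamma_j$ have positive measure. By (U) and Lemma 4, $\eta_\Gamma$ satisfies (CD). By (5), the density $\rho^\Gamma_t$ of $(e_t)_\#\eta_\Gamma$ satisfies
$$\rho_t^\Gamma(\gamma_t)=\rho_t(\gamma_t)/\eta(\Gamma)\qquad\text{for $\eta$-a.e. }\gamma\in\Gamma .$$
After cancelling the normalization, (CD) for $\eta_\Gamma$ is exactly the integral of (PW) over $\Gamma$. All these integrals are finite, by (CD), tameness and boundedness of the supports. Since $\Gamma$ and $j$ are arbitrary, $\eta$ satisfies (PW).

Each plan (1) built from $\eta$ is again regular and selected, so it also satisfies (PW). This proves Theorem A. ∎

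By (5), reweighting multiplies all the values $\rho_t(\gamma_t)$ by the same factor $f(\gamma)$. So (PW) also holds for the unbounded weights allowed in [S1].

## 3. Normed spaces

Let $q$ be a positive definite quadratic form on a vector space, and let $a(x,y)=q(x-y)$. Then
$$\Delta_ta(x,z,y)=\frac{q\big(z-(1-t)x-ty\big)}{t(1-t)}.\tag{6}$$
Suppose $q\le C\|\cdot\|^2$, and let $d_k$ be the distance of the norm
$$\|x\|_k=\big(\|x\|^2+\varepsilon_kq(x)\big)^{1/2}.$$
Then $a_k=a$, so (H2) holds. By (6), $Z_t(x,y)=\{(1-t)x+ty\}$, so (H3) holds. Again by (6), all $d_k$-geodesics are affine, so (H4) holds in any dimension. Only (H1) remains to be checked.

**Proof of Theorem B(a).** Take $q=|\cdot|^2$. Then (H1) holds because every norm on $\mathbb R^n$ gives a $\mathsf{CD}(0,N)$ space for $N\ge n$ [V, p. 908]. ∎

**Proof of Theorem B(b).** The support of $m$ is closed and convex. Let $K=0$, or $K=\sigma^{-2}$ in the Gaussian case. We first prove the ordinary $\mathsf{CD}(K,\infty)$ condition by finite-dimensional approximation, in the spirit of [No].

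Choose $\lambda_i\in E^*$ with $\|x\|=\sup_i|\lambda_i(x)|$. Put $L_j=(\lambda_1,\dots,\lambda_j):E\to\mathbb R^j$ and $m_j=(L_j)_\#m$. By Borell's theorem [Bo], the log-concave measure $m_j$ has a density $e^{-V_j}$, with $V_j$ convex, relative to Lebesgue measure on the affine hull of its support.

In the Gaussian case, let $\Sigma$ be the covariance matrix of $m_j$. For $v=\Sigma w$, Cauchy–Schwarz gives
$$v_i^2\le\Sigma_{ii}\langle\Sigma w,w\rangle\le\sigma^2\,\mathrm{Hess}V_j(v,v).$$
So in both cases $V_j$ is $K$-convex along segments with respect to $\|\cdot\|_\infty$.

Let $\mathrm{Ent}_j(\mu)$ be the entropy of $(L_j)_\#\mu$ relative to $m_j$. These functionals are weakly lower semicontinuous. They increase to $\mathrm{Ent}$, because the $\lambda_i$ generate the Borel $\sigma$-algebra.

Let $\mu_0,\mu_1$ be tame, and let $W=W_2(\mu_0,\mu_1)$. Let $W_j\le W$ be the Wasserstein distance between their images in $(\mathbb R^j,\|\cdot\|_\infty)$. Part (a), applied on the affine hull, joins these images by an optimal plan on affine segments. This plan satisfies (PW) for Lebesgue measure, with parameters $(0,\infty)$.

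By gluing, lift its endpoint coupling to a coupling $\pi_j$ of $\mu_0$ and $\mu_1$. Let $I_t(x,y)=(1-t)x+ty$. Adding the convexity inequality for $V_j$ to (PW) and integrating gives, for $i\le j$,
$$\mathrm{Ent}_i\big((I_t)_\#\pi_j\big)\le\mathrm{Ent}_j\big((I_t)_\#\pi_j\big)\le(1-t)\mathrm{Ent}(\mu_0)+t\,\mathrm{Ent}(\mu_1)-\tfrac K2t(1-t)W_j^2 .$$
We also have $\int\|L_i(x-y)\|_\infty^2\,d\pi_j\le W_j^2$.

Pass to a subsequence with $\pi_j\to\pi$ weakly. Let $j\to\infty$ and then $i\to\infty$. The last inequality shows that $\pi$ is optimal and that $W_j\to W$. The entropy inequality then gives (CD) for the affine interpolation of $\pi$.

Now take $q=\sum_{i\ge1}2^{-i}\lambda_i^2\le\|\cdot\|^2$, and apply what we have just proved to the equivalent norms $\|\cdot\|_k$. In the Gaussian case their variance constants are at most $(1+\varepsilon_k)\sigma^2$. So (H1) holds with $K_k=K/(1+\varepsilon_k)$. ∎

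## 4. Finsler spaces

### 4.1 Two known facts

A *smooth Finsler metric* means here a reversible, strongly convex metric that is smooth off the zero section. Given a smooth positive measure, its weighted Ricci curvature is
$$\mathrm{Ric}_N=\mathrm{Ric}+\dot S-\frac{S^2}{N-n}.$$
Here $S$ is the S-curvature and $\dot S$ is its derivative along geodesics. For $N=\infty$ the last term is omitted. For $N=n$ a lower bound requires $S=0$.

**Ohta's theorem** [O1, Theorem 1.2]. *Let $(M^n,F)$, $n\ge2$, be a complete connected smooth Finsler manifold with a smooth positive measure. If $\mathrm{Ric}_N\ge KF^2$ for some $N\in[n,\infty]$, then it is $\mathsf{CD}(K,N)$.*

The proof in [O1] uses the curvature bound only in the differential inequality for the Jacobian along each transport geodesic. It therefore also gives the usual version for convex domains, which we use in Section 5. Namely, let $D\subset M$ be a compact domain containing all minimizing geodesics between its points. If $\mathrm{Ric}_N\ge KF^2$ over $D$, then $D$ with the restricted distance and measure is $\mathsf{CD}(K,N)$.

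**Metrics with straight geodesics.** Let $F$ be a smooth Finsler metric on a domain in $\mathbb R^n$ whose geodesics are straight lines, and let $m=e^{-V}\mathcal L^n$. For a function $f(p,v)$, write
$$f'(p,v)=\frac{d}{dr}\Big|_{r=0}f(p+rv,v),\qquad\text{and put}\quad P=\frac{F'}{2F}.$$
The geodesic equation is $\ddot p+2P(p,\dot p)\dot p=0$. The classical formulas for projectively flat metrics [CS] are
$$\mathrm{Ric}=(n-1)(P^2-P'),\qquad S=(n+1)P+V' .$$
Since $S$ is $1$-homogeneous in $v$, we have $\dot S=S'-2PS$. Also $2P'=F''/F-4P^2$. Therefore
$$\mathrm{Ric}_N=V''+\frac{F''}{F}-(n+7)P^2-2PV'-\frac{\big((n+1)P+V'\big)^2}{N-n}. \tag{7}$$

### 4.2 Proof of Theorem B(c)

Since $F$ is parallel, it is uniformly comparable to $|\cdot|=|\cdot|_g$. So $(M,d)$ is proper and geodesic, and (H4) will follow from (H2).

*Verification of (H1).* In one tangent space, put
$$\hat F_k(v)=\int_{SO(n)}F(Rv)\chi_k(R)\,dR.$$
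Here $\chi_k$ is a smooth probability density, concentrated near the identity and invariant under conjugation by $O(n)$. Then $\hat F_k$ is a holonomy-invariant norm. It is smooth off the origin because $SO(n)$ acts transitively on the sphere. Extend it to $M$ by parallel transport.

Choose $\chi_k$ so that $|\hat F_k^2-F^2|\le\varepsilon_k^2F^2$, and set
$$F_k^2=\hat F_k^2+\varepsilon_k|\cdot|^2 .$$
This is a smooth, parallel Finsler metric. Let $d_k$ be its distance.

At the centre of $g$-normal coordinates, the first derivatives of $F_k$ in the base variable vanish. So $F_k$ has the same parametrized geodesics as $g$, and hence the same Ricci curvature. By parallelism it also has the same S-curvature; compare [Ke, §6]. Thus its weighted Ricci curvature satisfies $\mathrm{Ric}_N\ge KF^2\ge K_kF_k^2$ for suitable $K_k\to K$. Ohta's theorem gives (H1).

*Verification of (H2).* The bound $|a_k|\le Cd^2$ follows from the corresponding bound for the norms. By Hopf–Rinow, $d_k(x,y)=\min\{F_k(v):\exp_xv=y\}$. Letting $k\to\infty$ gives
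$$d(x,y)=\min\{F(v):\exp_xv=y\}. \tag{8}$$
Define
$$a(x,y)=\min\{|v|^2:\ \exp_xv=y,\ F(v)=d(x,y)\}.$$

Let $(x_k,y_k)\to(x,y)$, and let $v_k$ realize $d_k(x_k,y_k)$. Then
$$a_k(x_k,y_k)\ge|v_k|^2-\varepsilon_kd^2(x_k,y_k).$$
The $v_k$ are bounded, and every limit point is a minimizer in (8). Hence $\liminf a_k(x_k,y_k)\ge a(x,y)$.

Conversely, let $c:[0,1]\to M$ be a piecewise smooth curve from $x$ to $y$ with $\int F(\dot c)^2\le d^2(x,y)$. Since $d_k^2(x,y)\le\int F_k(\dot c)^2$,
$$a(x,y)\le\liminf_k a_k(x,y)\le\limsup_k a_k(x,y)\le\int_0^1|\dot c|^2. \tag{9}$$
Taking for $c$ a geodesic that realizes $a(x,y)$ gives $a_k\to a$ pointwise.

*Verification of (H3).* Let $z\in Z_t(x,y)$. Choose $v$ realizing $a(x,z)$ and $w$ realizing $a(z,y)$. Concatenate the corresponding $g$-geodesics at time $t$. The resulting curve $c$ satisfies $\int F(\dot c)^2=d^2(x,y)$ and $\int|\dot c|^2=a(x,y)$.

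Suppose $\dot c$ jumps at $t$. For small $h$, replace $c|_{[t-h,t+h]}$ by the short $g$-geodesic with the same endpoints. This strictly decreases $\int|\dot c|^2$. It does not increase $\int F(\dot c)^2$, because by (8) sufficiently short $g$-geodesics near $z$ are $F$-minimizing. This contradicts (9).

So $c$ is a $g$-geodesic and $y=\exp_x(v/t)$. The choice of $v$ depended only on $x$ and $z$, which proves (H3). ∎

### 4.3 Proof of Theorem B(d)

The Hilbert distance $d$ is proper, and straight segments minimize it. It is induced by
$$H(p,v)=\tfrac12\big(r_+^{-1}+r_-^{-1}\big),\qquad\text{where } r_\pm>0\text{ and }p\pm r_\pm v\in\partial\Omega .$$
In particular, $|x-y|\le\operatorname{diam}(\Omega)\,d(x,y)$.

Put $d_k(x,y)=d(x,y)+\varepsilon_k|x-y|$. Then (H2) and (H4) hold, with $a(x,y)=2d(x,y)|x-y|$. If $\Delta_td^2(x,z,y)=0$, then
$$\Delta_ta(x,z,y)=2d(x,y)\big(|x-z|+|z-y|-|x-y|\big).$$
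Let $z\in Z_t(x,y)$. If $z=x$, then $y=x$. Otherwise $y$ is the unique point on the ray from $x$ through $z$ with $d(x,y)=d(x,z)/t$. This proves (H3).

For (H1), first suppose that $\partial\Omega$ is smooth and positively curved. Then $d_k$ comes from the complete smooth Finsler metric $F=H+\varepsilon_k|v|$, whose geodesics are straight.

Put $Q=\frac12(r_+^{-1}-r_-^{-1})$ and $\lambda=H/F\in(0,1)$. From $r_\pm'=\mp1$ we get $H'=2HQ$ and $H''=2H(H^2+3Q^2)$. Since $|Q|\le H$,
$$P=\lambda Q,\qquad |P|\le F,\qquad F''/F=2\lambda(H^2+3Q^2)\ge8P^2 .$$
Formula (7) with $V=0$ gives $\mathrm{Ric}_N\ge KP^2\ge KF^2$, because $K<0$. Ohta's theorem gives (H1) in this case.

For general $\Omega$, fix $k$ and approximate $\Omega$ from outside by smooth, positively curved convex domains. Two tame measures on $\Omega$ are supported in a compact convex set $B\subset\Omega$. The perturbed Hilbert distances of the approximating domains converge uniformly to $d_k$ on $B$. The corresponding plans are carried by uniformly Lipschitz segments in $B$, so a subsequence converges to a $d_k$-optimal plan. This plan satisfies (CD) by Lemma 1. ∎

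## 5. Proof of Theorem C

Formula (7) depends on $F$ only through the ratios $F'/F$ and $F''/F$. We construct a degenerate metric with straight geodesics for which both ratios are small. Such bounds are preserved by sums and by averaging over rigid motions, so they survive smoothing.

Write $p=(x,y)$ and $v=(v_1,v_2)$. Let $B_r$ be the open disc of radius $r$ about the origin.

**Step 1: a degenerate metric.** For $0<\delta\le\frac1{10}$, define on $B_5$
$$\varphi(x,y)=\frac\delta4\Big(\frac{x_+}{1+\delta y}\Big)^4,\qquad \Phi(x,y)=\big(x,\varphi(x,y)\big),\qquad F_\infty(p,v)=|v_1|+|d\varphi_p(v)|,$$
where $x_+=\max\{x,0\}$. We have $d\varphi_p(v)=u(p)\,w(p,v)$, with
$$u=\frac{\delta x_+^3}{(1+\delta y)^5}\ge0,\qquad w=(1+\delta y)v_1-\delta xv_2 .$$
Note that $w'=0$. In particular, both components of $\Phi$ are monotone along every segment.

The function $u$ is $C^2$, and $\frac12\le1+\delta y\le\frac32$ on $B_5$. Hence, with an absolute constant $C_0$,
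$$|u_x|+|u_{xx}|+|u_{xy}|\le C_0\delta,\qquad |u_y|+|u_{yy}|\le C_0\delta\,u .$$
In $u'$ and $u''$, every term that contains an $x$-derivative has a factor $v_1$. So for $|v|=1$,
$$|u'|+|u''|\le2C_0\delta\,(|v_1|+u).$$
Moreover $|w|\le2$, $F_\infty=|v_1|+u|w|$, $F_\infty'=u'|w|$ and $F_\infty''=u''|w|$. It follows that
$$|F_\infty'|+|F_\infty''|\le4C_0\delta\,F_\infty\qquad(|v|=1). \tag{10}$$

**Step 2: smoothing.** Let $G$ be the group of orientation-preserving rigid motions of the plane, with its bi-invariant Haar measure. Let $\chi_k$ be smooth probability densities on $G$ whose compact supports shrink to the identity. Take the supports so small that $g(\overline{B_4})\subset B_5$ for every $g$ in them. On $B_4$, define
$$F_k(p,v)=\int_GF_\infty(gp,g_*v)\,\chi_k(g)\,dg+\frac{|v|}{k}.$$

The group $G$ acts simply transitively on the Euclidean unit tangent bundle. So the integral is a convolution on $G$, and it is smooth for $v\ne0$. It is also a seminorm in $v$. Because of the term $|v|/k$, the Hessian of $F_k$ in $v$ is positive semidefinite with kernel exactly $\mathbb Rv$. Hence the Hessian of $F_k^2$ is positive definite, and $F_k$ is a smooth Finsler metric.

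The operation $'$ commutes with rigid motions, and $|v|'=0$. So (10) gives
$$|F_k'|+|F_k''|\le4C_0\delta\,F_k\qquad(|v|=1), \tag{11}$$
uniformly in $k$.

The $F_\infty$-length of a curve from $p$ to $q$ is the sum of the total variations of $x$ and $\varphi$ along it. It is at least $\|\Phi(p)-\Phi(q)\|_1$, with equality for the segment. Segments are also the only Euclidean minimizers. Therefore segments are exactly the $F_k$-minimizers in $B_4$, and
$$d_k(p,q)=\int_G\|\Phi(gp)-\Phi(gq)\|_1\,\chi_k(g)\,dg+\frac{|p-q|}{k}. \tag{12}$$

**Step 3: the curvature bound.** Take $V=\frac{N-2}{4}|p|^2$. For $p\in D$ and $|v|=1$, we have $V''=\frac{N-2}2$ and $|V'|\le\frac{N-2}2$. By (7) with $n=2$, and by (11),
$$\mathrm{Ric}_N(v)\ge V''-\frac{(V')^2}{N-2}-C_N\delta\ge\frac{N-2}{4}-C_N\delta,$$
where $C_N$ depends only on $N$. Fix $\delta$ so that the right side is positive. Then $\mathrm{Ric}_{N'}\ge0$ over $D$ for all $k$ and all $N'\in[N,\infty]$.

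To place $D$ in a complete manifold, take a smooth cutoff $0\le\psi\le1$ that equals $1$ near $D$ and is supported in $B_2$. Consider the metric $\psi F_k+(1-\psi)\Lambda|v|$ on $\mathbb R^2$. Choose $\Lambda>\operatorname{diam}(D,d_k)$ so large that $\Lambda|v|\ge F_k$ on $B_3$.

This is a complete smooth Finsler metric. It equals $F_k$ near $D$ and is at least $F_k$ on $B_3$. A curve that starts in $D$ and leaves $B_3$ has length at least $\Lambda$. So the minimizing geodesics between points of $D$ are exactly the segments.

By Ohta's theorem for convex domains, $(D,d_k,m)$ is $\mathsf{CD}(0,N')$. Its geodesics are segments, so they do not branch. Hence Theorem A applies to the constant sequence of distances $d_k$, with $a=0$. Thus $(D,d_k,m)$ is very strict $\mathsf{CD}(0,N')$, which proves part 1.

**Step 4: the limit.** Let $Y=\Phi(D)$, with the $\ell^1$ distance and the measure $m_Y=\Phi_\#m$. By (12),
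$$d_k(p,q)\longrightarrow\|\Phi(p)-\Phi(q)\|_1\quad\text{uniformly on }D\times D.$$
So $\Phi:(D,d_k)\to Y$ is onto, has distortion tending to zero, and sends $m$ to $m_Y$. This is measured Gromov–Hausdorff convergence.

The limit is the union of
$$I=[-1,0]\times\{0\}\qquad\text{and}\qquad Y_+=\Phi(D\cap\{x>0\})\subset(0,\infty)^2 .$$
Both parts have positive measure. For $x>0$ we have $\varphi_y<0$, so $\Phi$ is a diffeomorphism from $B_5\cap\{x>0\}$ onto its image. Hence $m_Y|_{Y_+}\ll\mathcal L^2$.

**Step 5: the limit lacks optimal maps.** Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $m_Y$ to $I$ and $Y_+$. The distance from $(-s,0)\in I$ to $q\in\overline{Y_+}$ is $s+r(q)$, where $r(q)=q_1+q_2$.

Let $\pi\in\mathrm{Opt}(\mu_0,\mu_1)$. By cyclical monotonicity, any two points of its support, with parameters $(s,r)$ and $(\tilde s,\tilde r)$, satisfy
$$(s-\tilde s)(r-\tilde r)\le0 .$$
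So on the support, $s=h(r)$ for a monotone function $h$, except at countably many values of $r$. These values are negligible because $\mu_1\ll\mathcal L^2$.

Suppose $\pi$ were induced by a Borel map $T$. Then
$$q=T\big(-h(r(q)),0\big)\qquad\text{for $\mu_1$-a.e. }q .$$
So $\mu_1$ would be concentrated on a Borel set that meets each line $\{r=\text{const}\}$ in at most one point. Such a set is $\mathcal L^2$-null by Fubini's theorem, a contradiction.

Schultz proved that in a very strict $\mathsf{CD}(K,N')$ space, any two absolutely continuous measures with bounded supports are joined by an optimal plan induced by a map. See [S1, Theorem 1.1] for $N'=\infty$ and [S2, Theorem 3.1] for $N'<\infty$. Hence $Y$ is not very strict $\mathsf{CD}(K,N')$ for any $K$ and $N'$. ∎

**Remark.** The space $Y$ is $\mathsf{CD}(0,N)$, by stability of the ordinary condition [St, V]. The constant sequence on $Y$ therefore satisfies (H1), (H2) and (H4). So (H3) cannot be dropped from Theorem A.
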